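\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\ep}{\epsilon}
\newcommand{\rb}{\bar r}

\begin{document}

\begin{center}
{\Large \bf Two-loop soft function and N$^3$LL exponent for $t\gamma$ production via anomalous couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the two-loop soft function for $gq\to t\gamma$ in single-particle-inclusive kinematics, with exact dependence on the top-quark mass. The new ingredient is the radiation from one massive and one massless eikonal line, measured along a third, light-like direction. We reduce it to a Poisson equation on the sphere and solve that equation in terms of Nielsen polylogarithms. Together with known anomalous dimensions, this completes the soft-gluon exponent of the top-quark double-differential cross section at next-to-next-to-next-to-leading-logarithm (N$^3$LL) accuracy. We obtain all plus distributions through N$^3$LO in terms of the hard virtual coefficients.
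\end{abstract}

\section{Introduction}

Flavor-changing neutral interactions of the top quark are so small in the Standard Model that observing one at the LHC would establish new physics. A photon coupling of this kind is described by
\beq
\Delta{\cal L}^{eff}=\frac{e\,\kappa_{tq\gamma}}{\Lambda}\,\bar t\,\sigma_{\mu\nu}\,q\,F^{\mu\nu}+h.c.,\qquad q=u,c,
\eeq
where we identify $\Lambda$ with the top-quark mass $m$. It induces the process $gq\to t\gamma$, which is used to constrain $\kappa_{tq\gamma}$ \cite{CMS}.

The next-to-leading order (NLO) corrections to this process are large \cite{ZLLGZ,DMWZ}. Forslund and Kidonakis \cite{FK} found that they are well reproduced by the soft-gluon terms
\beq
{\cal D}_k=\left[\frac{\ln^k(s_4/m^2)}{s_4}\right]_+ ,
\eeq
where $s_4$ is the squared mass of the system recoiling against the top quark. They resummed these terms at next-to-leading-logarithm (NLL) accuracy in single-particle-inclusive (1PI) kinematics and expanded the result to NNLO. This fixes the coefficients of ${\cal D}_3$ and ${\cal D}_2$ at that order.

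The anomalous dimension has since been determined through three loops. Its dipole part was given by Kidonakis \cite{NK3} (see also \cite{BLS}), and the three-parton term by Liu and Schalch \cite{LS}. These results do not suffice for N$^3$LL accuracy. The finite part of the two-loop soft function is evaluated at the soft scale, so through the running coupling it contributes at the same logarithmic order.

Two-loop soft functions with massive lines are known for other measurements. These include the energy in the partonic center-of-mass frame for $t\bar t$ \cite{WXYZ} and $tW$ \cite{DLW} production, and the observables of Refs.~\cite{LM,BBELR,AMPP}. In 1PI kinematics there are results for massless lines \cite{BBM} and for highly boosted top quarks \cite{FMPY}. For $t\gamma$ production we need a massive line together with a light-like measurement vector that is not parallel to any line. To our knowledge this case has been given only at one loop (see e.g.\ \cite{WLZZ}). In principle it is a limit of the individual dipoles with time-like measurement that enter Refs.~\cite{WXYZ,DLW}, which are the closest earlier calculations. Here we derive it directly and find a short closed form.

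In Section 2 we set up the resummation. In Section 3 we reduce the missing two-loop term to a finite integral, which we evaluate in Section 4. Section 5 contains the soft-gluon corrections through N$^3$LO, and we conclude in Section 6.

\section{Resummation for $gq\to t\gamma$}

For $g(p_g)+q(p_q)\to t(p_t)+\gamma(p_\gamma)$ we use the variables of Ref.~\cite{FK}: $s=(p_g+p_q)^2$, $t=(p_g-p_t)^2$, $u=(p_q-p_t)^2$, $t_1=t-m^2$, $u_1=u-m^2$ and $s_4=s+t+u-m^2$. Soft radiation of total momentum $K$ gives $s_4\simeq 2p_\gamma\cdot K$. We work at lowest order in $\alpha$, with no $t$-$q$-$g$ coupling and no isolation cut. We set $\mu_F=\mu_R=\mu$ and $d=4-2\ep$, take $n_f=5$ and $T_F=1/2$, and define
\beq
a_s=\frac{\alpha_s}{4\pi},\qquad \beta_0=\frac{11}{3}C_A-\frac43T_Fn_f,\qquad
K_2=C_A\left(\frac{67}{9}-2\zeta_2\right)-\frac{20}{9}T_Fn_f .
\eeq

Our starting point is the standard factorization at leading power in $s_4$ \cite{fact},
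\beq
\int ds_4\,e^{-Ns_4/m^2}\,\frac{d^2\hat\sigma}{dt\,du}=F^{\rm LO}\,H(\mu)\,\tilde S(N,\mu),
\label{fact}
\eeq
with the Born factor \cite{ZLLGZ,FK}
\beq
F^{\rm LO}=\frac{4\pi\alpha\alpha_s\kappa_{tq\gamma}^2(m^2-s-t)}{3m^2s^3(m^2-t)^2}\left[m^6-m^4s-2st^2+m^2t(3s+t)\right].
\eeq
Both $\alpha_s$ and $\kappa_{tq\gamma}$ are evaluated at $\mu$. The hard function $H=1+a_sH^{(1)}+a_s^2H^{(2)}+\cdots$ is the squared virtual amplitude with its infrared poles subtracted in the $\overline{\rm MS}$ scheme, normalized to the Born term. It does not depend on $N$. The soft function $\tilde S$ is the $\overline{\rm MS}$ cross section for radiation from the three eikonal lines, with weight $e^{-\xi\cdot K}$ and $\xi=2Np_\gamma/m^2$. It includes the soft-collinear factors that Ref.~\cite{FK} writes separately.

For three colored partons the products $T_i\cdot T_j$ are numbers, and $f^{abc}T_q^aT_g^bT_t^c$ vanishes. The soft currents \cite{CG,Cz,BCM} then give, through two loops,
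\beq
\ln\tilde S=\sum_{k=0,q,g}c_kD_k,\qquad c_0=c_g=\frac{C_A}{2},\qquad c_q=C_F-\frac{C_A}{2}.
\label{dip}
\eeq
Here $D_0$ is the massless $qg$ dipole, and $D_q$, $D_g$ are the heavy-light $qt$ and $gt$ dipoles. By rescaling invariance of the lines, each $D_k$ depends on $L_k=\ln(\mu_k^2/\mu^2)$, with
\beq
\mu_0=\frac{m^2}{\bar N}\sqrt{\frac{s}{tu}},\qquad \mu_q=\frac{m\,u_1}{\bar N\,t},\qquad \mu_g=\frac{m\,t_1}{\bar N\,u},\qquad \bar N=Ne^{\gamma_E}.
\eeq
Each heavy-light dipole also depends on one angular variable, which lies between 0 and 1:
\beq
r_q=\frac{m^2\,t}{u_1(s-m^2)},\qquad r_g=\frac{m^2\,u}{t_1(s-m^2)} .
\eeq

The hadronic cross section is independent of $\mu$. The factor $F^{\rm LO}H$ evolves with twice the real part of the anomalous dimension in Eq.~(8) of Ref.~\cite{LS}, and the parton distributions evolve at the moments $\xi\cdot p_q$ and $\xi\cdot p_g$. Combining these gives
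\beq
\frac{d\ln\tilde S}{d\ln\mu^2}=-\sum_kc_k\,(g_kL_k+h_k),
\label{rge}
\eeq
where, through three loops,
\beq
g_0=\gamma_c,\quad h_0=\gamma_W-a_s^3\,{\cal F}_{h2}\!\left(\frac{m^2s}{t_1u_1}\right),\qquad
g_{q,g}=\frac{\gamma_c}{2},\quad h_{q,g}=\frac{\gamma_W}{2}+\gamma_Q .
\eeq
The cusp \cite{cusp}, Drell--Yan soft \cite{BNX} and heavy-quark \cite{NK3,BLS} anomalous dimensions are all known to three loops in the cited papers. With their Casimir factors removed, they begin as
\begin{align}
\gamma_c&=4a_s+4K_2a_s^2+\cdots,\qquad
\gamma_Q=-2a_s+\left[4C_A(1-\zeta_3)-2K_2\right]a_s^2+\cdots,\nonumber\\
\gamma_W&=\left[C_A\left(-\frac{808}{27}+\frac{22}{3}\zeta_2+28\zeta_3\right)+T_Fn_f\left(\frac{224}{27}-\frac83\zeta_2\right)\right]a_s^2+\cdots .
\end{align}

The three-parton function ${\cal F}_{h2}$ is Eq.~(15) of Ref.~\cite{LS}. Its color factor here is
\beq
f^{ade}f^{bce}\,T_q^aT_g^b\{T_t^c,T_t^d\}=T_q\cdot T_g+\frac{N_c}{2}d^{abc}T_q^aT_g^bT_t^c=-c_0 .
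\eeq
The $d^{abc}$ term vanishes on substituting $T_g=-T_q-T_t$, because the incoming and outgoing quarks have opposite cubic Casimirs. This is why we could include ${\cal F}_{h2}$ in $h_0$.

Let $e_k(a_s)=\sum_ne_k^{(n)}a_s^n$ be the value of $D_k$ at $L_k=0$. The solution of Eq.~(\ref{rge}) is
\beq
\ln\tilde S=\sum_kc_k\left\{e_k\big(a_s(\mu_k)\big)+\int_{\mu^2}^{\mu_k^2}\frac{d\mu'^2}{\mu'^2}
\left[g_k\big(a_s(\mu')\big)\ln\frac{\mu_k^2}{\mu'^2}+h_k\big(a_s(\mu')\big)\right]\right\}.
\label{resum}
\eeq
By the N$^3$LL exponent we mean all terms $a_s^n\ln^jN$ in $\ln\tilde S$ with $j\ge n-2$. It requires $e_k$ at two loops, $h_k$ at three loops, and $g_k$ and the $\beta$ function at four loops. At four loops only the coefficient of $\ln N$ in Eq.~(\ref{rge}) matters, and parton evolution fixes it. One therefore uses $\gamma_c=(\Gamma^q_{\rm cusp}+\Gamma^g_{\rm cusp})/(C_F+C_A)$ at that order \cite{cusp}, which accounts for the violation of Casimir scaling.

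Expanding each brace of Eq.~(\ref{resum}) in $a_s(\mu)$, with the index $k$ suppressed and $da_s/d\ln\mu^2=-\beta_0a_s^2-\beta_1a_s^3-\cdots$, we have
\begin{align}
D^{(1)}={}&\tfrac12g^{(1)}L^2+h^{(1)}L+e^{(1)},\nonumber\\
D^{(2)}={}&-\tfrac16\beta_0g^{(1)}L^3+\tfrac12\big(g^{(2)}-\beta_0h^{(1)}\big)L^2+\big(h^{(2)}-\beta_0e^{(1)}\big)L+e^{(2)},\nonumber\\
D^{(3)}={}&\tfrac1{12}\beta_0^2g^{(1)}L^4-\tfrac16\left[2\beta_0\big(g^{(2)}-\beta_0h^{(1)}\big)+\beta_1g^{(1)}\right]L^3\nonumber\\
&+\tfrac12\left[g^{(3)}-2\beta_0\big(h^{(2)}-\beta_0e^{(1)}\big)-\beta_1h^{(1)}\right]L^2\nonumber\\
&+\big(h^{(3)}-2\beta_0e^{(2)}-\beta_1e^{(1)}\big)L+\hbox{const}.
\label{Dn}
\end{align}

The massless dipole is the soft function of Ref.~\cite{BBM}, in which a third line along $\xi$ gives no contribution through two loops. Its constants are $e_0^{(1)}=6\zeta_2$ and
\beq
e_0^{(2)}=C_A\left(\frac{2428}{81}+\frac{335}{9}\zeta_2-\frac{22}{9}\zeta_3-84\zeta_4\right)+T_Fn_f\left(-\frac{656}{81}-\frac{100}{9}\zeta_2+\frac89\zeta_3\right).
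\label{e0}
\eeq
What remains is a single function, $e^{(2)}(r)$, with $e^{(2)}_q=e^{(2)}(r_q)$ and $e^{(2)}_g=e^{(2)}(r_g)$.

\section{The heavy-light dipole at two loops}

We work in the top-quark rest frame. The massive line has velocity $v=(1,\vec0)$, the massless line has direction $p=(1,\hat p)$, and $\xi=\tau(1,\hat n)$. Then $r=(1-\hat p\cdot\hat n)/2$, and we write $\rb=1-r$ and $l=\ln r$. We set $\mu=e^{-\gamma_E}/(r\tau)$, so that $L=0$.

Consider the time-like vector $\xi'=2r\tau v$, which satisfies $\xi'\cdot p=\xi\cdot p$. The counterterms depend on $\xi$ only through the moment of the parton distribution, that is, through $\xi\cdot p$. Hence
\beq
\Delta=D(\xi)-D(\xi')
\eeq
needs only coupling renormalization. Subtracting a simpler measurement with the same singularities is a familiar device, see e.g.\ Ref.~\cite{diff}.

The reference term is known. Let $S_1$ \cite{Bel,BNX} and $S_8$ \cite{CF} be the soft functions for producing a singlet and an octet at rest from two partons with Casimir $C_R$. At our scale,
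\begin{align}
\frac{\ln S_1}{C_R}={}&2\zeta_2a_s+\bigg[C_A\left(\frac{2428}{81}+\frac{67}{9}\zeta_2-\frac{22}{9}\zeta_3-30\zeta_4\right)\nonumber\\
&\hspace{25mm}+T_Fn_f\left(-\frac{656}{81}-\frac{20}{9}\zeta_2+\frac89\zeta_3\right)\bigg]a_s^2,\nonumber\\
\frac{\ln (S_8/S_1)}{C_A}={}&4a_s+\left[C_A\left(\frac{1568}{27}+4\zeta_2-10\zeta_3+\frac{13}{2}\zeta_4\right)-\frac{640}{27}T_Fn_f\right]a_s^2 .
\end{align}
The dipole decomposition of the octet reads $\ln S_8=(C_R-C_A/2)\ln S_1/C_R+C_AD(\xi')$. Thus $D(\xi')=(4+\zeta_2)a_s+d_2a_s^2$, with
\beq
d_2=C_A\left(\frac{5918}{81}+\frac{139}{18}\zeta_2-\frac{101}{9}\zeta_3-\frac{17}{2}\zeta_4\right)+T_Fn_f\left(-\frac{2248}{81}-\frac{10}{9}\zeta_2+\frac49\zeta_3\right).
\label{d2}
\eeq

We first calculate $\Delta$ at one loop, exactly in $\ep$. We exponentiate the denominators of the eikonal factor $2/(p\cdot K\,v\cdot K)-1/(v\cdot K)^2$ with Schwinger parameters, and integrate over $K$ and over the parameter of $p$. With $V=\xi+\lambda v$, the bare dipole is $4a_se^{\gamma_E\ep}\Gamma(1-\ep)(\mu^2/4)^\ep f(\xi,\ep)$, where
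\beq
f(\xi,\ep)=-\int_0^\infty d\lambda\left[\frac{(V^2)^\ep}{\ep\,(\lambda+\xi\cdot p)}+\lambda\,(V^2)^{\ep-1}\right].
\eeq
We have $V^2=\lambda(\lambda+2\tau)$ for $\xi$ and $V^2=(\lambda+2r\tau)^2$ for $\xi'$, so these are Euler integrals. They give $f(\xi,\ep)-f(\xi',\ep)=(2r\tau)^{2\ep}\varphi(\ep)$, with
\beq
\varphi(\ep)=\frac{\Gamma(1+\ep)\Gamma(1-2\ep)}{\Gamma(1-\ep)}\,r^{-2\ep}\left[\frac{{\cal G}(r)}{2\ep^2}+\frac1{2\ep}\right]-\frac1{2\ep^2}-\frac{1}{2\ep(1-2\ep)}
\eeq
and
\begin{align}
{\cal G}(r)&={}_2F_1(1,-2\ep;1-\ep;\rb)=r^{2\ep}\,{}_2F_1(-2\ep,-\ep;1-\ep;-\rb/r)\nonumber\\
&=r^{2\ep}\left\{1+2\ep^2\Li_2(-\rb/r)+2\ep^3\left[\Li_3(-\rb/r)-2S_{1,2}(-\rb/r)\right]+\cdots\right\}.
\end{align}
Here $S_{n,p}$ are the Nielsen polylogarithms \cite{Kol}. The one-loop term of $\Delta$ is therefore $4a_s\varphi(\ep)[1+{\cal O}(\ep^2)]$, where $\varphi=\varphi_0+\ep\varphi_1+\cdots$ and
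\begin{align}
\varphi_0(r)&=\Li_2(-\rb/r)-l+\zeta_2-1,\nonumber\\
\varphi_1(r)&=\Li_3(-\rb/r)-2S_{1,2}(-\rb/r)+l^2+\zeta_3+\zeta_2-2 .
\label{phi}
\end{align}

At two loops we first integrate at fixed total momentum, as in Refs.~\cite{web}. Write $K=E(1,\vec\beta)$ and define
\beq
M=1-\beta^2,\qquad r_K=\frac{1-\vec\beta\cdot\hat p}{2},\qquad x=\frac{M}{2r_K},\qquad w=2x-M .
\eeq
Let $d\Omega$ be the measure on directions of $\vec\beta$, normalized to one, and put $a_E=a_s(\mu/2E)^{2\ep}$ and $c_\ep=e^{\gamma_E\ep}\Gamma(1-\ep)/\Gamma(2-2\ep)$. The bare dipole is $\int(dE/E)\int dW\,e^{-\xi\cdot K}$. The single-gluon terms are supported at $\beta=1$:
\begin{align}
dW^{(1)}&=4a_Ec_\ep\,\frac{1-r_K}{r_K}\,d\Omega,\nonumber\\
dW^{RV}&=dW^{(1)}\,a_EC_A\,r_K^{-\ep}\left[-\frac2{\ep^2}+5\zeta_2-\frac{r_K\ln^2r_K}{1-r_K}+{\cal O}(\ep)\right].
\label{RV}
\end{align}
The second line is Eqs.~(7)--(9) and (15) of Ref.~\cite{BCM} for an outgoing massive line, with $\alpha_i=2r_K$.

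For two partons with momenta $k_1$ and $k_2$, let $a=p\cdot(k_1-k_2)/p\cdot K$ and $b=v\cdot(k_1-k_2)/v\cdot K$. The dipole combination $2{\cal S}_{pv}-{\cal S}_{pp}-{\cal S}_{vv}$ of the two-gluon eikonal functions \cite{CG,Cz} equals $T/(K^2)^2$, where
\begin{align}
T={}&2(1-\ep)(a-b)^2-4w+8x\,\frac{(3+ab)(1-x-ab)+2M}{(1-a^2)(1-b^2)}\nonumber\\
&-2M\left[\frac{(1+a)^2}{(1-a)(1+b)}+\frac{(1-a)^2}{(1+a)(1-b)}\right]-\frac{4M(2+M)}{1-b^2}.
\end{align}
Including the quark-pair term \cite{CG} and the two-body phase space,
\beq
dW^{RR}=4a_E^2c_\ep^2\left(\frac M4\right)^{-\ep}\frac{\beta^{1-2\ep}\,dM\,d\Omega}{M^2}\left\langle\frac{C_A}{2}T+2T_Fn_f\left[w-(a-b)^2\right]\right\rangle .
\label{RR}
\eeq
The angle brackets average over the decay axis in the rest frame of $K$. In that frame $a$ and $b$ are the projections on this axis of two vectors with lengths $1$ and $\beta$ and scalar product $1-x$. Define
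\begin{gather}
A=\Big\langle\frac1{1-a}\Big\rangle=1-\frac1{2\ep},\qquad B=\Big\langle\frac1{1-b}\Big\rangle,\nonumber\\
\ell_+=\Big\langle\frac{x}{(1-a)(1-b)}\Big\rangle-A,\qquad \ell_-=\Big\langle\frac{2-x}{(1-a)(1+b)}\Big\rangle-A .
\end{gather}
We decompose $T$ into partial fractions and use $\langle(a-b)^2\rangle=w/(3-2\ep)$ and $\langle a/(1+b)\rangle=(1-x)(1-B)/\beta^2$. The coefficient of $A$ cancels, and the average in Eq.~(\ref{RR}) becomes exactly $-\beta_0(\ep)\,w+C_A\rho$, with
\begin{align}
\beta_0(\ep)&=4C_A-\frac{1-\ep}{3-2\ep}\,(C_A+4T_Fn_f),\nonumber\\
\rho&=-4w\,\ell_++4(x-M)\ell_-+4xB+\frac{2M}{\beta^2}(x-M)(B-1)-2M^2B .
\label{rho}
\end{align}

The $\beta_0(\ep)$ term is the one-loop integral with $\delta_+(K^2)$ replaced by $-a_sc_\ep\beta_0(\ep)\mu^{2\ep}(K^2)^{-1-\ep}$. The integral of $(K^2)^{-1-\ep}e^{-V\cdot K}$ over the forward cone is that of $\delta_+(K^2)e^{-V\cdot K}$ multiplied by $-\Gamma(1-2\ep)(V^2/4)^\ep/\ep$. This turns $f(\xi,\ep)$ into $f(\xi,2\ep)$. Together with the coupling counterterm, it contributes to $\Delta$
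\beq
\frac{4a_s^2}{\ep}\left[c_\ep\beta_0(\ep)\varphi(2\ep)-\beta_0\varphi(\ep)\right]
=4a_s^2\left[(K_2+2\zeta_2C_A)\varphi_0+\beta_0\varphi_1\right]+{\cal O}(\ep).
\label{bubble}
\eeq

The $\rho$ term and $dW^{RV}$ scale with the same power of $E$. Their energy integrals in $\Delta$ thus give a common weight, whose limit at $\ep=0$ is $-X$, with
\beq
X=\ln\frac{1-\vec\beta\cdot\hat n}{2r}.
\eeq
This weight vanishes at $\vec\beta=\hat p$, which removes the singularity collinear to $p$. The only divergence left in the $\rho$ term is at $M=0$. We isolate it by splitting the integral at $M=4\eta$, with $\eta\to0$.

For $M\to0$ at fixed $r_K$, the two vectors that define $a$ and $b$ are nearly parallel. The averages receive contributions from generic directions and from a cone of angular size $\sqrt M$. In the cone, with transverse angle $\vec\theta$, we have $1-b\simeq(\theta^2+M)/2$ and $1-a\simeq(\vec\theta-\vec\theta_0)^2/2$, where $\theta_0^2=w$. One Feynman parameter then gives, up to power corrections in $M$,
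\beq
\ell_-=B=A+J,\qquad \ell_+=-A-J\,{\cal G}(r_K),\qquad J=\frac{e^{\gamma_E\ep}\Gamma(1+\ep)}{2\ep\,c_\ep}\left(\frac M4\right)^{-\ep}.
\eeq
It follows that $\rho\to4w\{2A+J[1+{\cal G}(r_K)]\}$. Since $w/M=(1-r_K)/r_K$, the region $M<4\eta$ contributes $dW^{(1)}a_EC_A$ times
\beq
\frac{4(1-2\ep)c_\ep}{\ep^2}\,\eta^{-\ep}-\frac{e^{\gamma_E\ep}\Gamma(1+\ep)}{\ep^2}\,\eta^{-2\ep}\left[1+{\cal G}(r_K)\right].
\eeq
Its poles cancel those of Eq.~(\ref{RV}) at each $r_K$. The sum is $4a_s^2C_A[U(r_K)-2\zeta_2(1-r_K)/r_K]\,d\Omega$, with
\beq
U(r)=\frac{2\rb}{r}\left[\Li_2(\rb)-\ln^2\frac{\eta}{r}\right]-l^2 .
\label{U}
\eeq
The $\zeta_2$ term has the one-loop form and cancels the explicit $2\zeta_2C_A$ in Eq.~(\ref{bubble}).

The small-$M$ approximation fails only within an angle of order $\sqrt\eta$ of $\hat p$ or $\hat n$. Near $\hat p$ the density is logarithmically singular and $X={\cal O}(\sqrt\eta)$. Near $\hat n$ the solid angle is ${\cal O}(\eta)$ and $X$ is logarithmic. Neither region contributes as $\eta\to0$. We conclude that
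\beq
\Delta=4a_s\varphi_0+4a_s^2\left[K_2\varphi_0+\beta_0\varphi_1-C_A\Phi(r)\right],
\label{Delta}
\eeq
where $\Phi$ is the four-dimensional integral
\beq
\Phi(r)=\lim_{\eta\to0}\left[\int d\Omega\,U(r_K)\,X\Big|_{\beta=1}+\int d\Omega\int_{4\eta}^1\frac{\beta\,dM}{M^2}\,\rho\,X\right].
\label{Phidef}
\eeq

\section{Calculation of $\Phi(r)$}

Regard $\Phi$ as a function of $\hat n$ on the unit sphere, where the Laplacian acts on functions of $r$ as $\nabla^2=\partial_r\,r\rb\,\partial_r$. For $r>0$, direct differentiation gives
\beq
\nabla^2X=\frac{M}{(1-\vec\beta\cdot\hat n)^2}.
\eeq
This kernel has unit angular average and becomes a delta function at $\beta=1$.

Put $\beta=\tanh\sigma$, $y=\sinh^2\sigma$, $z=x^2/M$ and $\chi=x/(2-x)$. At $\ep=0$ the standard angular integrals \cite{BKNS} are $B=\sigma/\beta$, $\ell_+=\frac12\ln z$ and $\ell_-=\ell_+-\ln\chi$. Equation~(\ref{rho}) is then the sum of
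\begin{align}
\rho_1&=-2x\ln z, & \rho_2&=-4(x-M)\ln\chi,\nonumber\\
\rho_3&=x\left[4B+2(B-1)/y\right], & \rho_4&=-2M(B-1)/y-2M^2B .
\end{align}
We obtain the Poisson equation
\beq
\nabla^2\Phi=\lim_{\eta\to0}\Big[U(r)+\sum_{i=1}^4R_i\Big],\qquad
R_i=\int d\Omega\int_{4\eta}^1\frac{\beta\,dM}{M}\,\frac{\rho_i}{(1-\vec\beta\cdot\hat n)^2}.
\eeq
We now evaluate the four sources, dropping terms that vanish with $\eta$. From here on, polylogarithms written without an argument are evaluated at $\rb$.

For $R_1$ and $R_2$ we take the third axis along $\hat p$ and write $\vec\beta=(2\vec Y/\Sigma,\,1-2/\Sigma)$, where $\vec Y$ is two-dimensional and $\Sigma=1+z+Y^2$. Then $x=2z/\Sigma$, $M=4z/\Sigma^2$ and $\chi=z/(1+Y^2)$. The direction $\hat n$ is the point $z=0$, $\vec Y=\vec Y_n$, with $Y_n^2=\rb/r$, and
\beq
R_i=\frac1{4\pi r^2}\int\frac{dz\,d^2Y}{z}\,\frac{\rho_i}{[z+(\vec Y-\vec Y_n)^2]^2}.
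\eeq
The cutoff matters only near that point, where it reads $z>\eta/r^2$, or equivalently $\chi>\eta/r$.

For $R_1$ we generate $\ln z$ from $z^\delta$. A Feynman parameter gives
\begin{align}
I(\delta)&=\frac1\pi\int\frac{dz\,d^2Y\,z^\delta}{\Sigma\,[z+(\vec Y-\vec Y_n)^2]^2}
=\frac{\pi\delta\,r^{1-\delta}}{\sin\pi\delta}\int_0^1d\lambda\,(1-\lambda)\left[\lambda(1-\rb\lambda)\right]^{\delta-1}\nonumber\\
&=\frac{\pi\delta\,r^{1-\delta}}{\sin\pi\delta}\left\{\frac1\delta+\frac{r\,l}{\rb}+\delta\left[\frac r{\rb}\left(\Li_2+\frac{l^2}2\right)-\Li_2\right]+\cdots\right\}.
\end{align}
The cutoff removes $r(\eta/r^2)^\delta/\delta$ from $I(\delta)$. The coefficient of $\delta$ in the remainder is $-r^2R_1$, so
\beq
R_1=\frac1r\left[\frac12\ln^2\frac{\eta}{r^2}-\frac{l^2}2-\zeta_2+\Li_2\right]+\frac1{\rb}\left(\frac{l^2}2-\Li_2\right).
\eeq

For $R_2$ we trade $z$ for $\chi$ and view $\vec Y$ as the stereographic coordinate of a unit vector $\hat n'$. Let $r'=(1-\hat n\cdot\hat n')/2$. Then $(\vec Y-\vec Y_n)^2/(1+Y^2)=r'/r$, and the azimuthal average of $1/(1+Y^2)$ around $\hat n$ is $r+r'-2rr'$. Therefore
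\begin{align}
R_2&=-2\int_{\eta/r}^\infty d\chi\int_0^1\frac{dr'\,\ln\chi}{(r\chi+r')^2}\left[\frac1{1+\chi}-\frac{2(r+r'-2rr')}{(1+\chi)^2}\right]\nonumber\\
&=\frac2rA_1-4A_2-4(1-2r)(A_3-A_1+A_2),
\end{align}
where
\begin{align}
A_1&=-\int_{\eta/r}^\infty\frac{d\chi\,\ln\chi}{\chi(1+\chi)(1+r\chi)}=\frac12\ln^2\frac\eta r-\zeta_2+\frac{r\,l^2}{2\rb},\nonumber\\
A_2&=-\int_{\eta/r}^\infty\frac{d\chi\,\ln\chi}{\chi(1+\chi)^2(1+r\chi)}=A_1-\frac{r\,l^2}{2\rb^2},\nonumber\\
A_3&=-\int_0^\infty\frac{d\chi\,\ln\chi}{(1+\chi)^2}\ln\left(1+\frac1{r\chi}\right)=\zeta_2+\Li_2-\frac{r\,l^2}{2\rb}.
\end{align}
The first two follow from partial fractions. The third follows from $r\,dA_3/dr=A_2-A_1$ and $A_3\to0$ as $r\to\infty$. Thus
\beq
R_2=(1-2r)\left[\frac1r\left(\ln^2\frac\eta r-2\zeta_2\right)-4(\zeta_2+\Li_2)\right]+\left(\frac1{\rb}+4r\right)l^2 .
\eeq

For $R_3$ we do the angular integral first. A Feynman parameter and a Mellin--Barnes representation give
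\begin{align}
k(ry)&\equiv\int\frac{d\Omega\;xM}{(1-\vec\beta\cdot\hat n)^2}=\int_0^1\frac{d\lambda}{[1+4\lambda(1-\lambda)ry]^2}\nonumber\\
&=\int\frac{dj}{2\pi i}\,(ry)^j\,\frac{\sqrt\pi\,\Gamma(-j)\Gamma(1+j)\Gamma(2+j)}{2\,\Gamma(3/2+j)},\qquad -1<{\rm Re}\,j<0,
\end{align}
and $R_3=\int_0^{1/(4\eta)}dy\,[4\sigma+2(\sigma-\beta)/y]\,k(ry)$. In the $4\sigma$ term we move the contour to the left of $j=-1$. This extracts the large-$y$ behavior $k\simeq1/(2ry)$, whose integral is $(4/r)\int d\sigma\,\sigma\coth\sigma=(\frac12\ln^2\eta+2\zeta_2)/r$. The remaining integrals converge without a cutoff, and integration by parts gives
\begin{align}
\int_0^\infty dy\,y^j\sigma&=-\frac{\Gamma(3/2+j)\Gamma(-1-j)}{2\sqrt\pi\,(1+j)},&&-\tfrac32<{\rm Re}\,j<-1,\nonumber\\
\int_0^\infty dy\,y^{j-1}(\sigma-\beta)&=-\frac{\Gamma(3/2+j)\Gamma(-j)}{\sqrt\pi\,j},&&-\tfrac32<{\rm Re}\,j<0 .
\end{align}
Shifting $j$ by one unit in the first term and closing the contour to the right, we find
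\begin{align}
R_3&=\frac{\ln^2\eta+4\zeta_2}{2r}+\int_{{\rm Re}\,j=-1/4}\frac{dj}{2\pi i}\,\frac{\pi^2r^j}{\sin^2\pi j}\left(\frac{\rb}{r\,j}-1\right)\nonumber\\
&=\frac{\ln^2\eta+4\zeta_2}{2r}-\frac{\rb}r\left(\zeta_2+\Li_2+\frac{l^2}2\right)+\frac l{\rb}.
\end{align}

Finally, $\rho_4$ has no angular dependence, so
\beq
R_4=-4\int_0^1d\beta\left[(1+\beta^2)B-1\right]=2-3\zeta_2 .
\eeq

The cutoff cancels between these four terms and Eq.~(\ref{U}), leaving
\beq
\nabla^2\Phi=\frac{2(\Li_2-\zeta_2)}r+\frac{\frac32l^2+l-\Li_2}{\rb}+(8r-5)\Li_2+\left(4r-\frac12\right)l^2+(8r-2)\zeta_2+2 .
\eeq
The point $r=1$ is a regular point of the sphere, so $r\rb\,\Phi'$ vanishes there. One integration then gives
\beq
\Phi'=\frac{2l(\Li_2-\zeta_2)+S_{1,2}+\Li_3}{r\rb}+\frac{2(\Li_2-\zeta_2-1)}r+\frac{\Li_2+\frac32l^2}{\rb}-4(\Li_2+\zeta_2)-2l^2 .
\label{dPhi}
\eeq
It follows that
\beq
\int_0^1dr\,\Phi-\Phi(1)=-\int_0^1dr\,r\,\Phi'=4+5\zeta_2-4\zeta_3-\frac{15}4\zeta_4 .
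\label{mean1}
\eeq

To fix $\Phi(1)$ we average Eq.~(\ref{Phidef}) directly over $\hat n$. The average of $X$ is
\beq
\bar X=B-\psi,\qquad \psi=\ln(2\cosh\sigma).
\eeq
It vanishes at $\beta=1$, so $U$ drops out. Since $\bar X$ is isotropic, we need only the angular averages
\begin{gather}
\int d\Omega\,x=MB,\qquad \int d\Omega\,\rho_1=0,\nonumber\\
\int d\Omega\,\rho_2=4M\left[\frac{2\Theta}\beta-(1+\beta^2)B+1\right],\qquad \Theta=\int_0^\sigma d\sigma'\,\sigma'\tanh\sigma' .
\end{gather}
The last two follow by using $\ln z$ and $\ln\chi$ as integration variables; both range from $-2\sigma$ to $2\sigma$. With $\beta\,|dM|/M^2=2y\,d\sigma$ we get
\beq
\int_0^1dr\,\Phi=8\int_0^\infty d\sigma\,\bar X\left(1+\sigma^2-2\beta\sigma+2\beta\Theta\right)+4\int_0^1d\beta\,\bar X\left(\beta\sigma-1+B^2-2B\right).
\eeq
The required integrals are
\begin{align}
\int_0^\infty d\sigma\,\bar X\,\{1,\ \sigma^2,\ \beta\sigma,\ \beta\Theta\}&=\left\{\frac{\zeta_2}4,\ \frac{17\zeta_4}{32},\ \frac{\zeta_3}4,\ \frac{3\zeta_4}{16}\right\},\nonumber\\
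\int_0^1d\beta\,\bar X\,\{1,\ \beta\sigma,\ B^2-2B\}&=\left\{\frac{3\zeta_2}4-1,\ \frac{\zeta_2}2-\frac34,\ \frac{\zeta_3-\zeta_2}2\right\}.
\end{align}
In the first line, the first two entries follow by expanding in $e^{-2\sigma}$. For the other two we integrate by parts using $2\beta\bar X=d(\sigma^2-\psi^2)/d\sigma$. The fourth entry becomes $\frac7{32}\zeta_4-\frac14[S_{2,2}(-1)-2S_{1,3}(-1)]$, and the bracket equals $\zeta_4/8$ \cite{Kol}.

In the second line, the first two entries follow from $\int_0^1d\beta\,\{B,\psi,\sigma^2,\beta\sigma\psi\}=\{\frac34\zeta_2,1,\frac12\zeta_2,\frac34\}$. For the last we use $(B^2-B)\,d\beta=-\sigma\,d\bar X$ and $B\,d\beta=(B-\beta\sigma)\,d\sigma$. They reduce it to $\frac14\zeta_3-\frac12\int_0^\infty d\sigma\,(B^2-\psi^2)$, in which the integral is $\zeta_2-\zeta_3/2$.

Adding the terms and comparing with Eq.~(\ref{mean1}),
\beq
\int_0^1dr\,\Phi=1-\zeta_2-2\zeta_3+\frac{29}4\zeta_4,\qquad \Phi(1)=11\zeta_4+2\zeta_3-6\zeta_2-3 .
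\eeq
Integrating Eq.~(\ref{dPhi}) from $r=1$, we arrive at
\begin{align}
\Phi(r)={}&\frac32\Li_2^2(\rb)+(l^2-2\zeta_2)\Li_2(\rb)-\zeta_2l^2+l\left[S_{1,2}(\rb)+\Li_3(\rb)\right]\nonumber\\
&-\Li_4(\rb)-S_{2,2}(\rb)-3S_{1,3}(\rb)+11\zeta_4\nonumber\\
&+2l\left[\Li_2(\rb)-\zeta_2\right]+S_{1,2}(\rb)-\Li_3(\rb)+2\zeta_3\nonumber\\
&+4\rb\left[\Li_2(\rb)+\zeta_2\right]-2r\,l^2-6\zeta_2-2l-3 .
\label{Phi}
\end{align}

\section{Results for $gu\to t\gamma$ and $gc\to t\gamma$ through N$^3$LO}

Adding $D(\xi')$ to Eq.~(\ref{Delta}) gives our main result,
\beq
\boxed{\begin{aligned}
e^{(1)}(r)&=4+\zeta_2+4\varphi_0(r),\\
e^{(2)}(r)&=d_2+4K_2\,\varphi_0(r)+4\beta_0\,\varphi_1(r)-4C_A\,\Phi(r),
\end{aligned}}
\label{main}
\eeq
with $d_2$, $\varphi_{0,1}$ and $\Phi$ from Eqs.~(\ref{d2}), (\ref{phi}) and (\ref{Phi}). Inserted in Eqs.~(\ref{dip}) and (\ref{Dn}), it gives the full two-loop soft function. Inserted in Eq.~(\ref{resum}), it gives the full N$^3$LL exponent. Both are the same for up and charm quarks.

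The limit $r\to0$ provides a check, since we imposed no boundary condition there. In this limit
\beq
\Phi\to-2(1-\zeta_3)\,l+\frac{11}2\zeta_4+2\zeta_3+2\zeta_2-3,
\eeq
and hence
\beq
e^{(2)}(r)\to2\beta_0l^3+(4\beta_0-2K_2)l^2+\left[4\zeta_2\beta_0-4K_2+8C_A(1-\zeta_3)\right]l+e_0^{(2)}+e_f^{(2)},
\label{limit}
\eeq
where $e_0^{(2)}$ is Eq.~(\ref{e0}) and
\beq
e_f^{(2)}=C_A\left(-\frac{326}{81}-\frac{89}6\zeta_2-\frac{283}9\zeta_3+\frac{107}2\zeta_4\right)+T_Fn_f\left(-\frac8{81}+\frac{14}3\zeta_2+\frac{44}9\zeta_3\right).
\eeq
Small $r$ corresponds to a boosted top quark. The dipole should then split into the massless dipole at $L=l$ and the exponent of the soft heavy-quark fragmentation function at $L=2l$ (compare \cite{FMPY,WXYZ}). The latter has $g=-\gamma_c/2$, $h=\gamma_Q-\gamma_W/2$ and $e^{(1)}=-5\zeta_2$.

With these values Eq.~(\ref{Dn}) reproduces every logarithm in Eq.~(\ref{limit}), including the term $C_A(1-\zeta_3)$ of the two-loop soft anomalous dimension. Moreover, $e_f^{(2)}$ agrees with the fragmentation constant extracted in Ref.~\cite{WXYZ}. As found there, $C_Fe_f^{(2)}$ exceeds the corresponding constant for the $B$-decay shape function \cite{BN} by $4\pi^2C_FC_A$.

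We now turn to the fixed-order corrections. Let $\lambda_N=-\ln\bar N$ and $L_k=\hat L_k+2\lambda_N$, so that
\beq
\hat L_0=\ln\frac{m^4s}{\mu^2tu},\qquad \hat L_q=\ln\frac{m^2u_1^2}{\mu^2t^2},\qquad \hat L_g=\ln\frac{m^2t_1^2}{\mu^2u^2}.
\eeq
At each order $H\tilde S$ is a polynomial in $\lambda_N$. Inverting the Laplace transform of $\bar N^{-\omega}$ gives
\beq
\frac{d^2\hat\sigma}{dt\,du}=F^{\rm LO}H\exp\Big[\sum_{n,k}a_s^nc_kD_k^{(n)}(\hat L_k+2\partial_\omega)\Big]
\frac{e^{-\gamma_E\omega}}{\Gamma(1+\omega)}\Big[\delta(s_4)+\sum_{j\ge0}\frac{\omega^{j+1}}{j!}{\cal D}_j\Big]\bigg|_{\omega=0}.
\label{master}
\eeq

Write $\ln(H\tilde S)=\sum_{n,j}a_s^nG_{nj}\lambda_N^j$, $C=C_F+C_A$ and $\hat S^{(n)}=\sum_kc_kD_k^{(n)}(\hat L_k)$. From Eq.~(\ref{Dn}),
\begin{align}
G_{12}&=4C,\qquad G_{11}=4\big(C_A\hat L_0+c_q\hat L_q+c_g\hat L_g-C_F\big),\qquad G_{10}=H^{(1)}+\hat S^{(1)},\nonumber\\
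G_{23}&=-\tfrac83\beta_0C,\qquad G_{22}=K_2G_{12}-\beta_0G_{11},\nonumber\\
G_{21}&=K_2G_{11}+C\gamma_W^{(2)}+8C_FC_A(1-\zeta_3)-2\beta_0\hat S^{(1)},\nonumber\\
G_{20}&=H^{(2)}-\tfrac12\big(H^{(1)}\big)^2+\hat S^{(2)} .
\end{align}
The NLO corrections are
\beq
\frac{d^2\hat\sigma^{(1)}}{dt\,du}=F^{\rm LO}a_s\left[2G_{12}{\cal D}_1+G_{11}{\cal D}_0+(G_{10}-\zeta_2G_{12})\,\delta(s_4)\right].
\eeq
The NNLO corrections are
\begin{align}
\frac{d^2\hat\sigma^{(2)}}{dt\,du}=F^{\rm LO}a_s^2\Big[&4Z_4{\cal D}_3+3Z_3{\cal D}_2+(2Z_2-12\zeta_2Z_4){\cal D}_1+(Z_1-3\zeta_2Z_3+8\zeta_3Z_4){\cal D}_0\nonumber\\
&+\big(Z_0-\zeta_2Z_2+2\zeta_3Z_3+\tfrac32\zeta_4Z_4\big)\,\delta(s_4)\Big],
\end{align}
where
\begin{gather}
Z_4=\tfrac12G_{12}^2,\qquad Z_3=G_{12}G_{11}+G_{23},\qquad Z_2=\tfrac12G_{11}^2+G_{12}G_{10}+G_{22},\nonumber\\
Z_1=G_{11}G_{10}+G_{21},\qquad Z_0=\tfrac12G_{10}^2+G_{20}.
\end{gather}
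The ${\cal D}_1$ and ${\cal D}_0$ terms at NLO and the ${\cal D}_3$ and ${\cal D}_2$ terms at NNLO coincide with those of Ref.~\cite{FK}. The NNLO formula also contains the two remaining plus distributions and the entire soft contribution to $\delta(s_4)$.

At N$^3$LO, Eqs.~(\ref{Dn}) and (\ref{master}) express all six distributions ${\cal D}_5,\dots,{\cal D}_0$ in terms of $H^{(1)}$ and $H^{(2)}$. Among the plus distributions, the two-loop constants and the three-parton function contribute
\beq
F^{\rm LO}a_s^3\left\{{\cal E}\left[8C\,{\cal D}_1+(G_{11}-4\beta_0)\,{\cal D}_0\right]-C_A\,{\cal F}_{h2}\!\left(\frac{m^2s}{t_1u_1}\right){\cal D}_0\right\},
\eeq
with
\beq
{\cal E}=\frac{C_A}2\left[e_0^{(2)}+e^{(2)}(r_g)\right]+\left(C_F-\frac{C_A}2\right)e^{(2)}(r_q).
\eeq

We have not calculated the hard coefficients. The coefficient $H^{(1)}$ is determined by the one-loop amplitudes of the existing NLO calculations \cite{ZLLGZ,DMWZ}. To our knowledge $H^{(2)}$ is not available. It does not affect the $N$ dependence of the exponent, but it is needed for the $\delta(s_4)$ term at NNLO and for ${\cal D}_1$ and ${\cal D}_0$ at N$^3$LO.

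\section{Conclusions}

We have derived the two-loop soft function for the top-quark double-differential cross section in $gq\to t\gamma$, with no approximation in the top-quark mass. Its new component, Eq.~(\ref{main}), is a function of one angular variable and reproduces the known logarithms and constants in the boosted limit. With the three-loop anomalous dimensions of Refs.~\cite{NK3,LS}, it raises the soft-gluon exponent from the NLL accuracy of Ref.~\cite{FK} to N$^3$LL.

The only further input needed for the NNLO soft-plus-virtual cross section, and for all N$^3$LO plus distributions, is the two-loop hard coefficient. Our results are analytic, and we have not evaluated their effect on LHC cross sections. The heavy-light dipole does not depend on the hard interaction. It therefore also enters other 1PI cross sections in which a heavy quark recoils against a massless system, such as $t$-channel and $s$-channel single-top production.

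\end{document}
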